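\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{axiom}{Axiom}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\title{Degrees of rationality under ambiguity:\\ layered beliefs and majorities of Bayesian selves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nakamura and Yanagita showed that completeness and a two-step form of transitivity correspond to dual ways of processing multiple priors. We improve their theorems in two directions. First, we characterize every conjunction and every disjunction of for-all/for-some comparisons on beliefs with any number of layers. Each is equivalent to a $k$-step rationality axiom, where $k$ is a matching number. Second, we show that their axioms characterize, exactly, indirect majority voting among Bayesian selves. With $n$ states, $\lceil\log_2 n\rceil+1$ tiers of voting suffice. This is within one of optimal for every $n$, and optimal for asymptotically half of the integers between consecutive powers of two. The corresponding supermajority representation of $k$-step transitivity, $k\ge2$, holds if and only if $k=2$ or $k\ge n$.
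\end{abstract}

\section{Introduction}

A decision maker (DM) who entertains several priors must somehow combine their recommendations, and the way she does so determines which rationality conditions survive. If she requires the approval of all priors, as in Bewley (2002), she is transitive but may be unable to compare two prospects. If the approval of some prior is enough, as in Lehrer and Teper (2011), she can always compare but may be intransitive. Both rules belong to the class of generalized Bewley preferences, in which the DM has a collection of sets of priors and requires unanimity within at least one set.

Nakamura and Yanagita (2025a), henceforth NY, studied two axioms in this class. One is completeness. The other, constant-bound transitivity, prevents a chain of two comparisons from reversing the ranking of two constant prospects. They proved that these axioms correspond, respectively, to the disjunction and the conjunction of a max-of-min comparison and a min-of-max comparison. The two axioms together correspond to the average of the comparisons.

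These results prompt two questions. A DM who is consistent along chains of length two may be exploited along a chain of length three, so which procedures deliver higher degrees of rationality? Also, the procedures of NY start from comparisons that may violate the axioms and repair them at the end. Can the same preferences be built from expected utility maximizers by a rule that respects the axioms at every stage?

Our first group of theorems answers the first question. We let beliefs have any number of layers: sets of priors, collections of such sets, and so on. A comparison applies either the for-all or the for-some rule at each layer. We show that a conjunction of such comparisons characterizes constant-bound transitivity for chains of length $k$, where $k$ is the largest number of the comparisons whose for-some layers do not overlap. Disjunctions characterize the dual strengthening of completeness. As in NY, no restriction is placed on the beliefs, and their theorems are the case of two layers.

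Our second group of theorems answers the second question. Bayesian selves vote in committees, the committees vote in higher committees, and so on. We show that a generalized Bewley preference is complete if and only if it arises from such majority votes with ties resolved in favor of the motion. Constant-bound transitivity corresponds to resolving ties against the motion. Both axioms hold if and only if the committees can be arranged so that tie-breaking is irrelevant. The representation is exact even when the preference involves a continuum of priors, and the number of tiers depends only on the number $n$ of states. We determine the optimal number to within one for every $n$, and exactly for infinitely many $n$.

Finally, the length two in the axiom of NY turns out to be special. Voting with quota $1-1/k$ guarantees consistency along chains of length $k$ and approximates every preference with this property. For $3\le k<n$, however, some of these preferences cannot be obtained with any finite number of tiers.

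Section \ref{sec:pre} sets out the model and recalls the results of NY. Section \ref{sec:layer} treats layered beliefs, and Section \ref{sec:vote} treats voting. Section \ref{sec:disc} contains supplementary results, and Section \ref{sec:lit} relates the paper to earlier work. The Appendix contains the proofs.

\section{Preliminary}\label{sec:pre}

\subsection{Framework}

The setting is that of Anscombe and Aumann (1963). The state space $S$ has $n$ elements, $2\le n<\infty$, and $X$ is the set of finitely supported lotteries over a set of prizes. The DM has a binary relation $\succsim$ on the set $\F=X^S$ of acts, and lotteries are regarded as constant acts. A \emph{prior} is an element $p$ of the simplex $\Delta(S)$, and $\E_p$ is its expectation. We write $\delta_s$ for the Dirac prior at $s$ and $\one_s\in\R^S$ for the indicator of $s$. Real numbers are identified with constant vectors. Throughout, $u:X\to\R$ denotes a nonconstant affine function, and $u(f)\in\R^S$ is the utility vector of $f$. The relation is a \emph{subjective expected utility (SEU) preference} if it is represented by $f\mapsto\E_p[u(f)]$ for some $u$ and $p$.

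An \textbf{\emph{index}} is a nondecreasing function $I:\R^S\to\R$ such that $I(a\varphi+c)=aI(\varphi)+c$ for all $a\ge0$ and $c\in\R$. Every index is $1$-Lipschitz in the supremum norm $\|\cdot\|$ and satisfies $\min\varphi\le I(\varphi)\le\max\varphi$. Its \emph{dual} is the index $I^*(\varphi)=-I(-\varphi)$. We say that $\succsim$ \emph{has index} $I$ if, for some $u$ and all $f,g\in\F$,
\[
f\succsim g\iff I\big(u(f)-u(g)\big)\ge0 .
\]
A relation has at most one index.\footnote{The function $u$ represents $\succsim$ on $X$, so it is unique up to positive affine transformations. Every vector is a positive multiple of some $u(f)-u(g)$. Hence $\succsim$ determines the cone $\{I\ge0\}$, and $I(\varphi)=\max\{c: I(\varphi-c)\ge0\}$.}

\subsection{Axioms and a Benchmark Result}

A \emph{belief collection} $\bP$ is a nonempty family of nonempty compact convex sets of priors that is compact in the Hausdorff metric. A \textbf{\emph{generalized Bewley preference}} is a relation that has an index of the form
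\[
I_\bP(\varphi)=\max_{P\in\bP}\min_{p\in P}\E_p[\varphi].
\]
Every index has this form (Lemma \ref{lem:basic}). Note that $I_\bP^*(\varphi)=\min_{P\in\bP}\max_{p\in P}\E_p[\varphi]$.

We grade rationality by an integer $k\ge1$.

\begin{axiom}[$k$-Completeness]
For all $f_1,\dots,f_k\in\F$, with $f_{k+1}=f_1$, there is $i\le k$ such that $f_i\succsim f_{i+1}$.
\end{axiom}

\begin{axiom}[$k$-Step Constant-Bound Transitivity]
For all $x,y\in X$ and $f_1,\dots,f_{k-1}\in\F$, if $x\succsim f_1\succsim\dots\succsim f_{k-1}\succsim y$, then $x\succsim y$.
\end{axiom}

We abbreviate the second axiom as \emph{$k$-step transitivity}. For generalized Bewley preferences, both axioms are vacuous when $k=1$ and become more demanding as $k$ grows. When $k=2$, they are \emph{completeness} and the \emph{constant-bound transitivity} of NY. For larger $k$, the first axiom adds to completeness the absence of strict cycles of length $k$. The second says that $k$ acceptable exchanges cannot take the DM from a lottery to a worse lottery.

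\begin{theorem}[Theorems 2--4 of NY]\label{thm:NY}
A relation $\succsim$ is a generalized Bewley preference satisfying
\begin{enumerate}
\item[(i)] completeness if and only if it has index $\max\{I_\bP,I_\bP^*\}$ for some $\bP$;
\item[(ii)] constant-bound transitivity if and only if it has index $\min\{I_\bP,I_\bP^*\}$ for some $\bP$;
\item[(iii)] both axioms if and only if it has index $\frac12I_\bP+\frac12I_\bP^*$ for some $\bP$.
\end{enumerate}
\end{theorem}

\section{Rationality and Layered Beliefs}\label{sec:layer}

Let $\cH_1$ be the space of nonempty compact convex sets of priors. For $m\ge2$, let $\cH_m$ be the space of nonempty compact subsets of $\cH_{m-1}$. Each space carries the Hausdorff metric. We call $H\in\cH_m$ an \textbf{\emph{$m$-layer belief}}. Two-layer beliefs are belief collections. A three-layer belief describes, for example, several panels of experts, where each expert has a set of priors.

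For $T\subset[m]=\{1,\dots,m\}$, define the index
\[
V_T^H(\varphi)=\operatorname*{opt_1}_{H_1\in H}\ \operatorname*{opt_2}_{H_2\in H_1}\cdots\operatorname*{opt_{\mathit m}}_{p\in H_{m-1}}\E_p[\varphi],
\]
where $\operatorname{opt}_j$ is $\max$ if $j\in T$ and $\min$ otherwise. The optima exist by compactness and continuity. Thus $T$ lists the layers at which the DM uses the for-some rule. The dual of $V_T^H$ is $V_{T^c}^H$, where $T^c=[m]\setminus T$.

A \emph{procedure} is a nonempty family $\cW$ of nonempty proper subsets of $[m]$. Its \emph{matching number} is the largest number of pairwise disjoint members of $\cW$. The excluded sets $\emptyset$ and $[m]$ give the smallest and the largest comparison. Their presence in a conjunction or a disjunction either has no effect or reduces it to a Bewley or a justifiable preference.

\subsection{Completeness}

We first let the DM accept a comparison of acts when at least one of several tests supports it.

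\begin{theorem}\label{thm:dis}
Let $\cW$ be a procedure on $[m]$ with matching number $k$. A relation $\succsim$ is a generalized Bewley preference satisfying $k$-completeness if and only if there are $u$ and $H\in\cH_m$ such that, for all $f,g\in\F$,
\[
f\succsim g\iff\max_{T\in\cW}V^H_{T^c}\big(u(f)-u(g)\big)\ge0 .
\]
\end{theorem}

Theorem \ref{thm:NY}(i) is the case $m=2$ and $\cW=\{\{1\},\{2\}\}$. Every degree $k\ge2$ is obtained by taking $m=k$ and $\cW=\{\{1\},\dots,\{k\}\}$.

\subsection{Weak Transitivity}

Requiring the support of all tests gives the dual result, which contains Theorem \ref{thm:NY}(ii).

\begin{theorem}\label{thm:con}
Let $\cW$ be a procedure on $[m]$ with matching number $k$. A relation $\succsim$ is a generalized Bewley preference satisfying $k$-step transitivity if and only if there are $u$ and $H\in\cH_m$ such that, for all $f,g\in\F$,
\[
f\succsim g\iff\min_{T\in\cW}V^H_{T}\big(u(f)-u(g)\big)\ge0 .
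\]
\end{theorem}

For example, three-step transitivity characterizes the conjunction of the max-min-min, min-max-min and min-min-max comparisons. The theorem also shows that the list of axioms is exhaustive: no feature of $\cW$ other than its matching number restricts behavior.

To see the idea, regard the layers as players who successively narrow down the prior. Then $V_T^H(\varphi)$ is the expectation that coalition $T$ can guarantee. Given a chain of $k$ accepted comparisons, assign them to $k$ disjoint coalitions. These coalitions can follow their strategies simultaneously, and the resulting prior endorses the whole chain. For the converse, we design a game in which the coalitions have the required powers.

\subsection{Joint Implication}

In Theorem \ref{thm:NY}(iii), averaging reconciles the two axioms. This does not extend to higher degrees.

\begin{theorem}\label{thm:joint}
(i) Let $k,l\ge2$ and $(k,l)\ne(2,2)$. A generalized Bewley preference satisfies $k$-step transitivity and $l$-completeness if and only if it is an SEU preference.

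(ii) Let $k\ge3$. A relation has index $\frac1k\sum_{j=1}^kV^H_{\{j\}}$ for some $H\in\cH_k$ if and only if it is a generalized Bewley preference satisfying $k$-step transitivity.
\end{theorem}

Theorems \ref{thm:NY}--\ref{thm:joint} together cover every combination of the two graded axioms.

\section{Rationality and Majority Voting}\label{sec:vote}

\subsection{Representation}

An \textbf{\emph{electorate}} of height $0$ is a prior. An electorate $G$ of height $t+1$ is a finite or countable list of electorates $G_i$ of height $t$, its \emph{members}, with positive weights $w_i$ that sum to one. Its value is the iterated lower median of the expectations: $L_p=\E_p$ for a prior $p$, and
\begin{equation}\label{eq:L}
L_G(\varphi)=\sup\Big\{c\in\R:\sum_{i:\,L_{G_i}(\varphi)>c}w_i>\tfrac12\Big\}.
\end{equation}
This is an index, and its dual $U_G=L_G^*$ is the iterated upper median. Lists with one member raise the height without changing the value.

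These indices describe ordinary votes. We have $U_G(\varphi)\ge0$ exactly when the members with $U_{G_i}(\varphi)\ge0$ hold at least half of the weight. Under $U_G$, therefore, each self votes for $f$ against $g$ if her expected utility of $f$ is at least that of $g$, and every committee passes the motion on a tie. Similarly, $L_G(\varphi)>0$ exactly when the members with $L_{G_i}(\varphi)>0$ hold more than half of the weight. Under $L_G$, the relation $f\succsim g$ means that $f$, with any positive utility bonus, wins even though ties defeat the motion.

\begin{theorem}\label{thm:maj}
A relation $\succsim$ is a generalized Bewley preference satisfying
\begin{enumerate}
\item[(i)] completeness if and only if it has index $U_G$ for some electorate $G$;
\item[(ii)] constant-bound transitivity if and only if it has index $L_G$ for some electorate $G$;
\item[(iii)] both axioms if and only if it has index $L_G$ for some electorate $G$ with $L_G=U_G$.
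\end{enumerate}
Height $\lceil\log_2n\rceil+1$ suffices in (i) and (ii), and height $\lceil\log_2(n-1)\rceil+1$ suffices in (iii).
\end{theorem}

We always have $L_G\le U_G$. So Theorem \ref{thm:maj} sharpens Theorem \ref{thm:NY}: the arbitrary index $I_\bP$ that appears there can be taken to be an iterated median of expectations, of bounded height. Countable lists cannot be avoided, since finite electorates have piecewise linear values.

The proof rests on a doubling step. For any prior, one vote reproduces all the judgments on which that prior agrees with the DM, together with one additional favorable judgment of our choice. Giving equal weight to two such committees would combine their judgments, except that it creates ties. We let the additional judgment range over a dense set, and this breaks the ties in the required direction. Each further tier thus doubles the number of priors accounted for, and the $n$ Dirac priors account for all judgments.

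\subsection{The Number of Tiers}

Let $h(n)$ be the least height that suffices for all preferences in Theorem \ref{thm:maj}(ii). By duality, it is also the least height for part (i). Let $h^\circ(n)$ be the corresponding number for part (iii).

\begin{theorem}\label{thm:height}
(i) Let $j=\lceil\log_2n\rceil$. Then $h(n)\in\{j,j+1\}$, and $h(n)=j+1$ whenever $n\ge\frac34\,2^j+2$.

(ii) Let $j=\lceil\log_2(n-1)\rceil$. Then $h^\circ(n)\in\{j,j+1\}$. Moreover, $h^\circ(2)=0$ and $h^\circ(3)=1$.
\end{theorem}

The equality $h^\circ(2)=0$ is Proposition 2 of NY: with two states, the two axioms imply SEU. With three states, they imply that the DM takes a single majority vote among Bayesian selves. With four or more states, a single vote no longer suffices.

\subsection{Longer Chains}

For $k\ge3$, define $L_G^k$ by the recursion \eqref{eq:L} with $1-1/k$ in place of $1/2$. Call an electorate \emph{finite} if all the lists in it are finite.

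\begin{theorem}\label{thm:super}
Let $k\ge3$.
\begin{enumerate}
\item[(i)] A generalized Bewley preference satisfies $k$-step transitivity if and only if its index is a pointwise limit of indices $L_G^k$. The electorates can be taken to be finite.
\item[(ii)] If $k\ge n$, every such preference has index $L_G^k$ for some $G$ of height $3$.
\item[(iii)] If $k<n$, some such preference does not have index $L_G^k$ for any $G$ of any height.
\end{enumerate}
\end{theorem}

The obstacle in (iii) is indifference. A simple majority can be indifferent because it is evenly split. A supermajority can be indifferent only if a fixed share of its members are.

\section{Discussion}\label{sec:disc}

\subsection{Distinct Degrees}

The number of states limits the number of distinct degrees of rationality.

\begin{proposition}\label{prop:helly}
Among generalized Bewley preferences, $(k+1)$-step transitivity is strictly stronger than $k$-step transitivity if $k<n$. If $k\ge n$, then $k$-step transitivity holds if and only if the index satisfies $I\le\E_p$ for some prior $p$.
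\end{proposition}

By duality, there are likewise $n$ distinct degrees of completeness. Theorem \ref{thm:super}(iii) thus applies to every degree strictly between constant-bound transitivity and the strongest one.

\subsection{Mixing Conjunction and Disjunction}

One might hope to economize on layers by using both connectives. Every combination of the comparisons by ``and'' and ``or'', other than $V_\emptyset^H$ itself, can be written as
\begin{equation}\label{eq:mix}
\max_{1\le a\le r}\ \min_{T\in\cW_a}V_T^H,
\end{equation}
where the $\cW_a$ are nonempty families of nonempty subsets of $[m]$.

\begin{proposition}\label{prop:mix}
Let $2\le k\le n$. The index \eqref{eq:mix} yields $k$-step transitivity for every $H\in\cH_m$ if and only if, for all $a_1,\dots,a_k\in[r]$, not necessarily distinct, there are pairwise disjoint sets $T_i\in\cW_{a_i}$.
\end{proposition}

In particular, $k$ layers are necessary to guarantee $k$-step transitivity in this way.

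\subsection{The Last Tier}

In view of Theorem \ref{thm:height}(i), it is natural to conjecture that the heights in Theorem \ref{thm:maj} are optimal for all large $n$. This is false. Just above a power of two, one tier can be saved.

\begin{proposition}\label{prop:save}
(i) If $j\ge6$ and $2^j<n\le\frac{33}{32}\,2^j$, then $h(n)=\lceil\log_2n\rceil$.

(ii) If $j\ge3$ and $2^j+2\le n\le\frac54\,2^j$, then $h^\circ(n)=\lceil\log_2(n-1)\rceil$.
\end{proposition}

Hence both values in Theorem \ref{thm:height}(i) occur infinitely often. For the remaining $n$, we have not determined which of the two consecutive values $h(n)$ and $h^\circ(n)$ take.

\section{Literature}\label{sec:lit}

The closest paper is NY, whose three representation theorems we extend. Generalized Bewley preferences are due to Lehrer and Teper (2011). Nishimura and Ok (2016) and Hara, Ok and Riella (2019) obtained related two-layer representations with sets of utilities.

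For complete and transitive preferences, Chandrasekher, Frick, Iijima and Le Yaouanq (2022) used $I_\bP$ as a utility function. They characterized ambiguity aversion of order $k$ by the requirement that any $k$ sets in $\bP$ intersect, a condition related to Samet's (1998) separation theorem. Parts (a) and (b) of our Lemma \ref{lem:basic}, and Proposition \ref{prop:helly}, adapt their results to our setting. Nakamura and Yanagita (2025b) removed the restriction on $\bP$ for $k=2$. Our proof of Theorem \ref{thm:con} concerns indices, so it gives an unrestricted representation for every $k$ in that setting too.

The game in Lemma \ref{lem:game} comes from the theory of effectivity functions (Moulin and Peleg, 1982; Peleg, 1998). That lemma is a version for layered beliefs of the result that weakly superadditive coalitional powers can be granted by a game form (Boros, Elbassioni, Gurvich and Makino, 2010).

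Theorem \ref{thm:maj} is in the spirit of McGarvey (1953), but it has a continuum of alternatives and voters who maximize expected utility with common tastes. Minardi and Savochkin (2015) represented graded preferences by the measure of the priors that favor an act, which resembles a single vote. Iterated majorities of a fixed finite set of voters were studied by Murakami (1966) and Fishburn (1971). Their heights were studied by Fishburn (1975) and Keiding (1984), the latter with bounds logarithmic in the number of voters. In our problem the number of voters is typically infinite, and the height is controlled by the number of states. The induction in the proof of Theorem \ref{thm:super}(i) is the classical near-unanimity argument (Post, 1941; Baker and Pixley, 1975).

\section*{Appendix}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{subsection}{0}

\subsection{Preliminary Lemmas}

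Call an index $I$ \emph{$k$-consistent} if $\sum_{i=1}^kI(\varphi_i)\le0$ whenever $\sum_{i=1}^k\varphi_i=0$. By monotonicity and by adding constants, each of the following is an equivalent condition:
\begin{itemize}
\item $\sum_{i=1}^k I(\varphi_i)\le\max_s\sum_{i=1}^k\varphi_i(s)$ for all $\varphi_1,\dots,\varphi_k$;
\item no vectors $\varphi_1,\dots,\varphi_k$ with sum zero satisfy $I(\varphi_i)>0$ for all $i$.
\end{itemize}
Since $I(0)=0$, $(k+1)$-consistency implies $k$-consistency. Also, $2$-consistency means $I\le I^*$. Given $I$, define the nonempty polytopes
\[
D^+(\varphi)=\{p\in\Delta(S):\E_p[\varphi]\ge I(\varphi)\},\qquad
D^-(\varphi)=\{p\in\Delta(S):\E_p[\varphi]\le I(\varphi)\}.
\]

\begin{lemma}\label{lem:basic}
Let $I$ be an index.
\begin{enumerate}
\item[(a)] $D^+(\psi)\cap D^-(\varphi)\ne\emptyset$ for all $\psi,\varphi$, and $I=I_\bP$ for some belief collection $\bP$.
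\item[(b)] $I$ is $k$-consistent if and only if any $k$ sets of the form $D^+(\varphi)$ have a common point.
\item[(c)] A relation with index $I$ satisfies $k$-step transitivity if and only if $I$ is $k$-consistent. It satisfies $k$-completeness if and only if $I^*$ is $k$-consistent.
\end{enumerate}
\end{lemma}

\begin{proof}
By the minimax theorem, if no prior gives nonnegative expectation to all of finitely many vectors, then some convex combination of them is negative in every state. The sets $D^\pm(\varphi)$ do not change when a constant is added to $\varphi$.

(a) Normalize $I(\psi)=I(\varphi)=0$. If the intersection is empty, then $\lambda\psi\le(1-\lambda)\varphi-\varepsilon$ for some $\lambda\in[0,1]$ and $\varepsilon>0$. Applying $I$ gives $0\le-\varepsilon$, a contradiction. Consequently $\min_{p\in D^+(\psi)}\E_p[\varphi]\le I(\varphi)$, with equality when $\psi=\varphi$. Take $\bP$ to be the closure of $\{D^+(\psi):\psi\in\R^S\}$.

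(b) If $\sum_i\varphi_i=0$ and $p\in\bigcap_iD^+(\varphi_i)$, then $\sum_iI(\varphi_i)\le\sum_i\E_p[\varphi_i]=0$. Conversely, suppose that $\bigcap_iD^+(\varphi_i)=\emptyset$, and normalize $I(\varphi_i)=0$. Some convex weights satisfy $\max_s\sum_i\lambda_i\varphi_i(s)<0=\sum_iI(\lambda_i\varphi_i)$, so $I$ is not $k$-consistent.

(c) The $k$ utility differences along a chain from $x$ to $y$ have nonnegative index and sum to $u(x)-u(y)$. So $k$-consistency gives $u(x)\ge u(y)$. Conversely, suppose that $\sum_i\varphi_i=0$ and $c=\sum_iI(\varphi_i)>0$. Take $f_0=x$ with $u(x)$ in the interior of $u(X)$. For small $\eta>0$, there are acts with $u(f_{i-1})-u(f_i)=\eta(\varphi_i-I(\varphi_i))$, where $f_k$ is a lottery $y$ with $u(y)=u(x)+\eta c$. They violate $k$-step transitivity.

A cycle violates $k$-completeness exactly when the vectors $u(f_{i+1})-u(f_i)$, which sum to zero, all have positive value under $I^*$. Any $k$ vectors with sum zero arise from a cycle after multiplication by a small $\eta>0$.
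\end{proof}

A \emph{claim} is a pair $(T,P)$ consisting of a nonempty coalition $T\subset[m]$ and a nonempty compact set $P$ of priors. A nonempty set of claims is \emph{compatible} if any claims in it with pairwise disjoint coalitions have a prior in common.

\begin{lemma}\label{lem:game}
(a) If $H\in\cH_m$, the sets $T_1,\dots,T_k\subset[m]$ are pairwise disjoint, and $\sum_i\varphi_i=0$, then $\sum_iV_{T_i}^H(\varphi_i)\le0$.

(b) For every compatible set of claims, there is $H\in\cH_m$ such that, for each of its claims $(T,P)$ and all $\varphi$,
\[
V_T^H(\varphi)\ge\min_{p\in P}\E_p[\varphi]\qquad\text{and}\qquad V_{T^c}^H(\varphi)\le\max_{p\in P}\E_p[\varphi].
\]
\end{lemma}

\begin{proof}
(a) Choose $H_1\in H$, $H_2\in H_1,\dots,p\in H_{m-1}$ successively. At a layer in $T_i$, choose a maximizer of the continuation value in the problem defining $V_{T_i}^H(\varphi_i)$. At a layer in no $T_i$, choose arbitrarily. The continuation value of problem $i$ is unchanged at layers in $T_i$. It cannot fall at other layers, where that problem takes a minimum. Hence $\E_p[\varphi_i]\ge V_{T_i}^H(\varphi_i)$ for all $i$. Now sum over $i$.

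(b) Let each layer $j$ announce a claim $c_j$ from the given set. Say that $(T,P)$ is \emph{upheld} if $c_j=(T,P)$ for all $j\in T$. Distinct upheld claims have disjoint coalitions. We can therefore choose a prior $\pi(c_1,\dots,c_m)$ that lies in the set $P$ of every upheld claim, arbitrarily if none is upheld.

Let $H(c_1,\dots,c_{m-1})$ be the closed convex hull of these priors as $c_m$ varies. For $j=m-1,\dots,1$, let $H(c_1,\dots,c_{j-1})$ be the closure of the set of all $H(c_1,\dots,c_j)$ as $c_j$ varies. The last step defines $H\in\cH_m$. Taking closures, and taking convex hulls of priors, does not affect the optimal values. So $V_T^H(\varphi)$ is the iterated supremum (for $j\in T$) and infimum (for $j\notin T$) of $\E_{\pi(c_1,\dots,c_m)}[\varphi]$. If all layers in $T$ announce $(T,P)$, the prior lies in $P$ whatever the other layers do. This proves the first inequality. The second is the first applied to $-\varphi$.
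\end{proof}

\subsection{Proof of Theorems \ref{thm:dis} and \ref{thm:con}}

The dual of $\min_{T\in\cW}V_T^H$ is $\max_{T\in\cW}V_{T^c}^H$. By Lemma \ref{lem:basic}, both theorems follow once we show that the indices $\min_{T\in\cW}V_T^H$ are exactly the $k$-consistent ones.

Such an index is $k$-consistent by Lemma \ref{lem:game}(a), applied to $k$ disjoint members of $\cW$.

Conversely, let $I$ be $k$-consistent, and fix $T_0\in\cW$ that is minimal under inclusion. Consider the claims
\[
(T,D^+(\varphi))\quad(T\in\cW,\ \varphi\in\R^S)\qquad\text{and}\qquad(T_0^c,D^-(\varphi))\quad(\varphi\in\R^S).
\]
Take some of them with pairwise disjoint coalitions. If all are of the first kind, there are at most $k$, and Lemma \ref{lem:basic}(b) gives a common prior. If one is of the second kind, then any other has its coalition inside $T_0$. By minimality there is at most one other, and it is of the first kind, so Lemma \ref{lem:basic}(a) gives a common prior. The claims are thus compatible. Lemma \ref{lem:game}(b) yields $H$ with $V_T^H\ge I$ for all $T\in\cW$ and $V_{T_0}^H\le I$. \qed

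\subsection{Proof of Theorem \ref{thm:joint}}

(i) SEU preferences satisfy all the axioms. Conversely, the axioms make $I$ and $I^*$ both $2$-consistent, so $I=I^*$, and this index is $3$-consistent. Hence $I(\varphi)+I(\psi)\le-I(-\varphi-\psi)=I(\varphi+\psi)$. The same inequality for $-\varphi$ and $-\psi$ gives equality. An additive index is an expectation.

(ii) Let $\sum_i\varphi_i=0$. Lemma \ref{lem:game}(a) gives $\sum_iV^H_{\{\sigma(i)\}}(\varphi_i)\le0$ for each cyclic shift $\sigma$ of $[k]$. Averaging over $\sigma$ shows that $\frac1k\sum_jV_{\{j\}}^H$ is $k$-consistent.

Conversely, let $I$ be $k$-consistent, and take all claims $(\{j\},D^+(\varphi))$ and $(\{j\}^c,D^-(\varphi))$ with $j\in[k]$ and $\varphi\in\R^S$. Since $k\ge3$, no two coalitions of the second kind are disjoint. Claims with disjoint coalitions therefore consist either of at most $k$ claims of the first kind, or of one of the second kind and at most one of the first. Lemmas \ref{lem:basic} and \ref{lem:game}(b) yield $H$ with $V_{\{j\}}^H=I$ for every $j$. \qed

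\subsection{Proof of Theorem \ref{thm:maj}}\label{app:maj}

Write $L_G^2=L_G$. The total weight of the members with value above $c$ is nonincreasing and right-continuous in $c$. Hence, for every $k\ge2$,
\begin{equation}\label{eq:vote}
L_G^k(\varphi)>c\iff\sum_{i:\,L^k_{G_i}(\varphi)>c}w_i>1-\frac1k .
\end{equation}

\begin{lemma}\label{lem:sound}
Every $L_G^k$ is $k$-consistent. In particular, $L_G\le U_G$.
\end{lemma}

\begin{proof}
Suppose that $L_G^k$ is positive at each of $\varphi_1,\dots,\varphi_k$. By \eqref{eq:vote}, the members whose value is not positive at a given $\varphi_i$ have weight less than $1/k$. So some member is positive at all $k$ vectors. Descending, we reach a prior with this property. Thus $\sum_i\varphi_i\ne0$.
\end{proof}

Together with Lemma \ref{lem:basic}, this proves the ``if'' parts. For the converse, fix a $2$-consistent index $I$. Call a pair $(A,B)$ of subsets of $\R^S$ \emph{$t$-feasible} if, for every $\psi\in\R^S$, there is an electorate $G$ of height $t$ such that
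\[
L_G\ge I\ \text{ on }A\cup\{\psi\},\qquad L_G\le I\ \text{ on }B .
\]
We call such a $G$ a \emph{witness at $\psi$}. For a prior $p$, let
\[
A_p=\{\varphi:p\in D^+(\varphi)\},\qquad B_p=\{\varphi:p\in D^-(\varphi)\}.
\]

\begin{lemma}\label{lem:double}
(a) For every prior $p$, the pair $(A_p,B_p)$ is $1$-feasible.

(b) Let $(A_1,B_1),\dots,(A_r,B_r)$ be $t$-feasible. Suppose that each element of $A$ lies in at least half of the sets $A_a$, and each element of $B$ lies in at least half of the sets $B_a$. Then $(A,B)$ is $(t+1)$-feasible.

(c) The componentwise union of at most $2^j$ pairs that are $t$-feasible is $(t+j)$-feasible.
\end{lemma}

\begin{proof}
(a) Let $D^+(\psi)$ have $N$ vertices. Let $G$ consist of these vertices and $N-1$ copies of $p$, all with weight $1/(2N-1)$. The $N$ vertices form a strict majority, so $L_G(\psi)\ge I(\psi)$. For any $\varphi$, Lemma \ref{lem:basic} shows that $D^+(\psi)$ meets both $D^+(\varphi)$ and $D^-(\varphi)$. Since expectation is linear in the prior, each of these two sets contains a vertex of $D^+(\psi)$. If $\varphi\in A_p$, then at least $N$ members lie in $D^+(\varphi)$, so $L_G(\varphi)\ge I(\varphi)$. If $\varphi\in B_p$, then at least $N$ members lie in $D^-(\varphi)$, so $L_G(\varphi)\le I(\varphi)$.

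(b) Given $\psi$, take a dense sequence $\psi_0=\psi,\psi_1,\psi_2,\dots$ in $\R^S$. Take positive numbers $\lambda_i$ with sum one and $\lambda_0>1/2$. Let $G_{a,i}$ be a witness for $(A_a,B_a)$ at $\psi_i$, and let $G$ have these members, with weights $\lambda_i/r$.

Since $\lambda_0>1/2$, we have $L_G(\psi)\ge I(\psi)$. If $\varphi\in B$, then the members with value at most $I(\varphi)$ hold at least half of the weight, so $L_G(\varphi)\le I(\varphi)$ by \eqref{eq:vote}.

Now let $\varphi\in A$ and $c<I(\varphi)$. For every $i$, at least half of $G_{1,i},\dots,G_{r,i}$ have value above $c$ at $\varphi$. If $\psi_i$ is close enough to $\varphi$, then all of them do, because
\[
L_{G_{a,i}}(\varphi)\ge I(\psi_i)-\|\varphi-\psi_i\|\ge I(\varphi)-2\|\varphi-\psi_i\|>c .
\]
The members with value above $c$ therefore hold strictly more than half of the weight. Thus $L_G(\varphi)>c$ for all $c<I(\varphi)$.

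(c) Apply (b) with $r=2$ repeatedly.
\end{proof}

Since $\min\varphi\le I(\varphi)\le\max\varphi$, we have $\bigcup_sA_{\delta_s}=\bigcup_sB_{\delta_s}=\R^S$. By Lemma \ref{lem:double}, the pair $(\R^S,\R^S)$ is $(\lceil\log_2n\rceil+1)$-feasible, and any witness satisfies $L_G=I$. This proves (ii). Part (i) follows by taking duals.

For (iii), suppose that $I=I^*$. It suffices to find $G$ with $L_G\ge I$, since then
\begin{equation}\label{eq:squeeze}
I\le L_G\le U_G\le I^*=I .
\end{equation}
Let $Z(\psi)=D^+(\psi)\cap D^-(\psi)$. The convex set $D^+(\varphi)$ meets both $D^+(\psi)$ and $D^-(\psi)$, so it meets $Z(\psi)$. By linearity,
\begin{equation}\label{eq:section}
D^+(\varphi)\text{ contains a vertex of }Z(\psi),\quad\text{for all }\varphi,\psi .
\end{equation}
For a fixed state $s$, the polytope $Z(\one_s)=\{p:p(s)=I(\one_s)\}$ has at most $n-1$ vertices. By \eqref{eq:section}, the sets $A_p$ for these vertices cover $\R^S$. Lemma \ref{lem:double} gives $G$ of height $\lceil\log_2(n-1)\rceil+1$ with $L_G\ge I$. \qed

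\subsection{Proof of Theorem \ref{thm:height}}

The upper bounds $j+1$ are in Theorem \ref{thm:maj}. For the lower bounds, consider a finite list of requirements on $G$. Each is either \emph{positive}, of the form $L_G(\varphi)>0$, or \emph{negative}, of the form $L_G(\varphi)\le0$.

\begin{lemma}\label{lem:count}
Suppose that every prior meets at most one negative requirement and at most two requirements in all. Then an electorate of height $t$ meets at most $2^t$ negative requirements and at most $2^t+1$ requirements in all.
\end{lemma}

\begin{proof}
The case $t=0$ is the hypothesis. Assume the statement for $t$, and let $G$ have height $t+1$. By \eqref{eq:vote}, a requirement met by $G$ is met by members of total weight at least $1/2$, and more than $1/2$ if it is positive. Summing over the negative requirements met by $G$ shows that there are at most $2\cdot2^t$ of them. If $G$ meets $N$ requirements including a positive one, summing over all of them gives $N/2<2^t+1$. Hence $N\le2^{t+1}+1$.
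\end{proof}

\emph{Part (i).} The index $I(\varphi)=\min\varphi$ is $2$-consistent and satisfies $I(1-\one_s)\le0$ for all $s$. Among priors, only $\delta_s$ meets the negative requirement given by $1-\one_s$. By Lemma \ref{lem:count}, $n\le2^{h(n)}$, so $h(n)\ge j$.

We next show that, for $n\ge3$,
\begin{equation}\label{eq:fourthirds}
n+\lfloor n/3\rfloor\le2^{h(n)}+1 .
\end{equation}
Choose $b=\lfloor n/3\rfloor$ disjoint blocks $S_1,\dots,S_b$ of three states. Give every state of $S$ a color $\gamma(s)\in\mathbb Z/3\mathbb Z$, so that each block has all three colors. For $l\le b$ and $s\in S$, define
\[
\psi_l(s')=\begin{cases}1&s'\in S_l,\\-1&s'\notin S_l,\ \gamma(s')=0,\\-2&\text{otherwise,}\end{cases}
\qquad
\chi_s(s')=\begin{cases}2&s'=s,\\-1&\gamma(s')=\gamma(s)+1,\\-5&\text{otherwise.}\end{cases}
\]
Let $P_l=\{p:\E_p[\psi_l]\ge0\}$ and $R_s=\{p:\E_p[\chi_s]\ge0\}$. These sets have three properties.

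First, every $P_l$ meets every $R_s$. If $s\in S_l$, both contain $\delta_s$. Otherwise both contain $\frac13\delta_s+\frac23\delta_{s'}$, where $s'\in S_l$ has color $\gamma(s)+1$.

Second, the sets $R_s$ are pairwise disjoint. For $s\ne s'$, we may assume that $\chi_{s'}(s)=-5$, after exchanging the two states if necessary. A common prior would satisfy $p(s)>0$ and $5p(s)\le2p(s')\le4p(s)$.

Third, for $l\ne l'$, the vector $\psi_l+\psi_{l'}$ vanishes at the two states of color $0$ in $S_l\cup S_{l'}$ and is negative elsewhere. It follows that $P_l\cap P_{l'}$ consists of the uniform prior on these two states. This prior lies in no third set $P_{l''}$ and in no $R_s$.

Let $I(\varphi)=\max_l\min_{p\in P_l}\E_p[\varphi]$. This index is $2$-consistent because the sets $P_l$ intersect pairwise. By the first property, $I(-\chi_s)\le0$ for all $s$. Also, $I(\psi_l+\varepsilon)>0$ for all $l$ and $\varepsilon>0$. So an electorate with $L_G=I$ meets the $n$ negative requirements given by $-\chi_s$ and the $b$ positive requirements given by $\psi_l+\varepsilon$. No prior meets two of the negative ones. No prior lies in three of the sets $P_l,R_s$, so by compactness no prior meets three requirements when $\varepsilon$ is small. Lemma \ref{lem:count} gives \eqref{eq:fourthirds}.

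If $\frac34 2^j+2\le n\le2^j$, then $j\ge3$ and $n+\lfloor n/3\rfloor\ge2^j+2$. Hence $h(n)>j$.

\emph{Part (ii).} The index $I(\varphi)=\frac12\max\varphi+\frac12\min\varphi$ equals its dual, and $I(\one_s-\frac13)>0$ for all $s$. A prior meets at most two of the corresponding positive requirements. By Lemma \ref{lem:count}, $n\le2^{h^\circ(n)}+1$, so $h^\circ(n)\ge j$.

Now let $I$ be any index with $I=I^*$. If $n=2$, then $Z(\one_s)$ is a single prior $p$, and \eqref{eq:section} gives $\E_p\ge I$. By \eqref{eq:squeeze}, height $0$ suffices.

If $n=3$, take a dense sequence of nonconstant vectors $\psi_1,\psi_2,\dots$. Each $Z(\psi_i)$ is a segment. Let $G$ list its two endpoints, which may coincide, with weight $2^{-i-1}$ each. Fix $\varphi$ and $c<I(\varphi)$. By \eqref{eq:section}, at least one endpoint of each segment gives $\varphi$ an expectation above $c$. Both endpoints do so when $\psi_i$ is close to $\varphi$. Thus $L_G\ge I$, and height $1$ suffices by \eqref{eq:squeeze}. \qed

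\subsection{Proof of Theorem \ref{thm:super}}

(i) By Lemma \ref{lem:sound}, pointwise limits of indices $L_G^k$ are $k$-consistent. For the converse, we use two consequences of \eqref{eq:vote}.
\begin{itemize}
\item With at most $k$ equally weighted members, the value is the minimum of their values.
\item If one member has weight exactly $1-1/k$, the value is the minimum of that member's value and the supremum of the other members' values.
\end{itemize}
Let $I$ be $k$-consistent. For a nonempty set $F\subset\R^S$, define
\[
I_F(\varphi)=\sup_{\psi\in F}\ \min_{p\in D^+(\psi)}\E_p[\varphi].
\]
Then $I(\varphi)-2\inf_{\psi\in F}\|\varphi-\psi\|\le I_F(\varphi)\le I(\varphi)$. It thus suffices to show that, for finite $F$, the index $I_F$ is the value of a finite electorate.

Each $I_{\{\psi\}}$ is a minimum over finitely many vertices, so it is obtained by iterating the first rule. If $|F|\le k$, choose $p\in\bigcap_{\psi\in F}D^+(\psi)$. The second rule then produces $\min\{\E_p,I_F\}=I_F$. If $|F|>k$, choose distinct $\psi_0,\dots,\psi_k\in F$. By induction on $|F|$, there are finite electorates with values $I_{F\setminus\{\psi_i\}}$. Give them equal weights. At any $\varphi$, all these values are at most $I_F(\varphi)$, and at least $k$ of them equal it. Since $k/(k+1)>1-1/k$, the resulting value is $I_F$.

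(ii) Helly's theorem states that compact convex sets in an $(n-1)$-dimensional affine space have a common point if any $n$ of them do. With Lemma \ref{lem:basic}(b), it gives a prior $p$ that lies in all the sets $D^+(\psi)$. Each $D^+(\psi)$ has at most $n+\binom n2\le k^2$ vertices, so $I_{\{\psi\}}$ is obtained at height $2$. For a countable dense set $F$, the second rule produces $\min\{\E_p,I_F\}=I$ at height $3$.

(iii) The monic real polynomials of degree $k$ form an affine space of dimension $k$. Those with all roots in $[0,1]$ form a bounded subset. Since $n\ge k+1$, we can choose monic polynomials $(b_s)_{s\in S}$ of degree $k$ whose convex hull contains this subset. For $z\in[0,1]$, let
\[
\varphi_z(s)=b_s(z),\qquad P_z=\{p:\E_p[\varphi_z]=0\}.
\]
A prior $p$ lies in $P_z$ exactly when $z$ is a root of the monic polynomial $\sum_sp(s)b_s$. Hence any $k$ of the sets $P_z$ intersect, and no prior lies in more than $k$ of them. The index $I(\varphi)=\sup_z\min_{p\in P_z}\E_p[\varphi]$ is therefore $k$-consistent. It satisfies $I(\varphi_z)\ge0$ and $I(-\varphi_z)\ge0$ for every $z$.

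For an electorate $G$, let $Y(G)$ be the set of $z$ with $L_G^k(\varphi_z)\ge0$ and $L_G^k(-\varphi_z)\ge0$. Letting $c\uparrow0$ in \eqref{eq:vote} shows that $L_G^k(\varphi)\ge0$ requires members of weight at least $1-1/k$ to have nonnegative value at $\varphi$. Thus each $z\in Y(G)$ lies in $Y(G_i)$ for members of weight at least $1-2/k$. Summing over any finite subset of $Y(G)$ and using induction gives $|Y(G)|\le k(1-2/k)^{-t}$ at height $t$. So $Y(G)\ne[0,1]$, and $L_G^k\ne I$. \qed

\subsection{Proof of Proposition \ref{prop:helly}}

For $k\ge n$, Lemma \ref{lem:basic}(b) and Helly's theorem show that $I$ is $k$-consistent exactly when some prior $p$ lies in all the sets $D^+(\varphi)$. This means $I\le\E_p$.

For $k<n$, take distinct states $s_0,\dots,s_k$, and let $\bP$ consist of the $k+1$ sets $\{p:p(s_i)\ge1/k\}$. Any $k$ of them intersect, so $I_\bP$ is $k$-consistent. It is not $(k+1)$-consistent, since $\sum_iI_\bP(\one_{s_i})\ge(k+1)/k>1$. \qed

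\subsection{Proof of Proposition \ref{prop:mix}}

Suppose that the disjoint sets always exist, and let $\sum_i\varphi_i=0$. Let $a_i$ attain the maximum in \eqref{eq:mix} at $\varphi_i$, and choose disjoint $T_i\in\cW_{a_i}$. The value of \eqref{eq:mix} at $\varphi_i$ is at most $V_{T_i}^H(\varphi_i)$, so Lemma \ref{lem:game}(a) gives $k$-consistency.

Conversely, suppose that no such sets exist for $a_1,\dots,a_k$. Take distinct states $s_1,\dots,s_k$, and let $K_i=\{p:p(s_i)\ge1/(k-1)\}$. Consider the claims $(T,K_i)$ with $i\le k$ and $T\in\cW_{a_i}$. Claims with disjoint coalitions involve at most $k-1$ of the sets $K_i$, so they have a common prior. By Lemma \ref{lem:game}(b), for some $H$ the index \eqref{eq:mix} is at least $1/(k-1)$ at each $\one_{s_i}$. These $k$ values sum to more than one, contrary to $k$-consistency. \qed

\subsection{Proof of Proposition \ref{prop:save}}

By Theorem \ref{thm:height}, it suffices in both parts to achieve height $j+1$. Fix a $2$-consistent index $I$, and use the notation of Appendix \ref{app:maj}. Let $\hat A_s$ be the set of $\varphi$ for which $\delta_s$ is the only Dirac prior in $D^+(\varphi)$. Define $\hat B_s$ in the same way with $D^-(\varphi)$.

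\emph{Step 1. For $s\ne s'$, the pair $(\hat A_s\cup\hat A_{s'},\hat B_s)$ is $1$-feasible.} Consider the sets $D^+(\varphi)$ with $\varphi\in\hat A_s\cup\hat A_{s'}$ and the sets $D^-(\varphi)$ with $\varphi\in\hat B_s$. Any two of them intersect, by Lemma \ref{lem:basic} or because both contain $\delta_s$. Each has the form $\{p:\E_p[\xi]\ge0\}$ with $\xi$ negative outside $\{s,s'\}$. A common prior of two of them thus gives $\{s,s'\}$ positive probability, and it stays in both sets after conditioning on this event. So the sets cut the segment $[\delta_s,\delta_{s'}]$ in pairwise intersecting closed intervals. These intervals have a common point $p$. Apply Lemma \ref{lem:double}(a) to $p$.

\emph{Step 2. For distinct $s_0,\dots,s_8$, the pair $(\bigcup_i\hat A_{s_i},\bigcup_i\hat B_{s_i})$ is $4$-feasible.} Fix $\psi$. For $1\le i\le4$, let $G_i$ be a witness at $\psi$, of height $2$, for $(A_{\delta_{s_0}},B_{\delta_{s_0}}\cup B_{\delta_{s_i}})$. Two equally weighted members yield the minimum of their values, so some $G_0$ of height $2$ has value $\min_{1\le i\le4}\varphi(s_i)$. Give $G_0$ weight $3/7$ and each other $G_i$ weight $1/7$. The result is a witness at $\psi$ for $(A_{\delta_{s_0}},\bigcup_{i=0}^4B_{\delta_{s_i}})$, because every required inequality holds for members of weight at least $4/7$. This pair is therefore $3$-feasible.

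The union of the four pairs from Step 1 with $(s,s')=(s_{i+4},s_i)$, $1\le i\le4$, is also $3$-feasible. The union of these two $3$-feasible pairs contains the required pair.

\emph{Step 3. Averaging over the states.} Let $M=2^{j-1}$. For (i), form disjoint groups of states: $3M/32$ groups of eight and $M/32$ groups of nine. For a group of eight, take the union of the pairs $(A_{\delta_s},B_{\delta_s})$. For a group of nine, take the pair from Step 2. These $M/8$ pairs are $4$-feasible, so their union $(A,B)$ is $j$-feasible. It contains $(A_{\delta_s},B_{\delta_s})$ for $3M/4\ge0.3n$ states, and it contains $(\hat A_s,\hat B_s)$ for $33M/32\ge n/2$ states.

Repeat this construction after moving the groups by each of the $n!$ permutations of $S$. A vector in some $\hat A_s$ lies in at least half of the resulting sets $A$. Any other vector lies in $A_{\delta_s}$ for at least two states $s$, so it lies in a fraction at least $1-0.7^2>1/2$ of them. The same holds for the sets $B$. By Lemma \ref{lem:double}(b), the pair $(\R^S,\R^S)$ is $(j+1)$-feasible.

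For (ii), take $3M/4$ pairs $(A_{\delta_s},B_{\delta_s})$ and $M/4$ pairs from Step 1, all on distinct states. Their union is $j$-feasible. Its first component contains $A_{\delta_s}$ for $3M/4\ge0.3n$ states and $\hat A_s$ for $5M/4\ge n/2$ states. The same averaging shows that $(\R^S,\emptyset)$ is $(j+1)$-feasible. When $I=I^*$, this suffices by \eqref{eq:squeeze}. \qed

\end{document}
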